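\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\V}{\mathsf V}
\newcommand{\LL}{\mathsf L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{{\mathrm T}}

\begin{document}

\title{\bf Ghost-Free and Anomaly-Free Supersymmetric
$\frac{SO(2N+2)}{U(N+1)}$ $\sigma$-Models:\\
Classification and Exact Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supersymmetric (SUSY) $\sigma$-model on $SO(2N+2)/U(N+1)$ needs matter
fields to cancel its anomalies, and these fields can make the K\"ahler metric
indefinite. For all $N\geq3$ we classify the tensor matter that cancels the
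gauge anomalies and admits an everywhere positive metric, when the matter
K\"ahler potential grows faster than logarithmically. Apart from the non-chiral
cotangent model there is exactly one spectrum for each of $N=3,4,5$, and none
for $N\geq6$. On $SO(12)/U(6)$ it is
${\bf15}_2\oplus4\cdot\overline{\bf6}_{-1}\oplus2\cdot{\bf6}_{-2}$.
The growth condition cannot be dropped. With logarithmic growth we construct,
for every $N\geq3$, a chiral model that has a complete positive metric, no local
or global anomaly, and a SUSY vacuum for every value of the Fayet-Iliopoulos
parameter. We then minimize the $SU(N+1)\times U(1)$ scalar potential exactly
over all Goldstone fields, for arbitrary tensor matter and gauge couplings.
This gives in closed form the minimum of the $SO(12)/U(6)$ potential treated
approximately by Nishiyama et al., and the SUSY-breaking branches of the
$SO(10)/U(5)$ spinor model.
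\end{abstract}

\noindent PACS 11.10.Lm, 11.30.Pb, 12.60.Jv

\section{Introduction}

The scalars of a four-dimensional supersymmetric (SUSY) $\sigma$-model are
coordinates on a K\"ahler manifold \cite{Zumino}. On a compact coset space their
chiral partners generally produce anomalies \cite{MN,AG}. One remedy is to
double the Goldstone multiplets, at the price of chirality. Another is to add
matter multiplets whose $U(1)$ charges are adjusted with a line bundle
\cite{NH}.

Groot Nibbelink, Nyawelo and van Holten developed the second remedy for the
orthogonal cosets \cite{NNH}. They showed that spectra descending from a spinor
representation (rep) work for only finitely many ranks. In their $SO(10)/U(5)$
model with gauged $U(5)$, SUSY vacua with positive kinetic terms occur in a
bounded interval of the Fayet-Iliopoulos (FI) parameter \cite{NNH,Nyawelo}.
In part of the field space the metric is indefinite, so that ghosts appear.
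The degeneration of such metrics was studied for $CP^1$ in \cite{NRHN}.
Recently Sugeno and Wada have analyzed the global anomalies of $E_7$ coset
models by bordism methods \cite{SW}.

Nishiyama, da Provid\^encia, Provid\^encia and Cordeiro arrived at the coset
$\frac{SO(2N+2)}{U(N+1)}$ from the $SO(2N+1)$ algebra of fermion operators.
In \cite{NPPC} (referred to as I) they coupled it to tensor matter and studied
the gauged model for $N=5$. Their solution rests on factorized traces, an
imposed relation between the variables and a truncated expansion. Moreover, the
matter used there is that of the $SO(10)/U(5)$ model, and we shall see that it
leaves an anomaly at $N=5$.

Three questions thus remain. Which matter removes the anomalies without
introducing ghosts? Can this be done chirally for every $N$? What is the true
minimum of the potential? For $N\geq3$ we answer the first by a complete list,
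valid for all matter K\"ahler potentials of more than logarithmic growth and in
particular for all polynomial ones. No relation to a spinor rep is assumed.
We answer the second by an explicit family, for which the restriction on the FI
parameter also disappears. We answer the third without approximation.
The omitted cases $N=1,2$ are the projective spaces $CP^1$ and $CP^3$.

Section 2 collects the known facts on matter coupling and anomalies.
Section 3 expresses the metric and the Killing potential through one Hermitian
matrix. Section 4 contains the classification and Section 5 the chiral family.
The minimization over the Goldstone fields is carried out in Section 6 and
applied to the individual models in Section 7. Section 8 discusses the scope of
the results.

\section{Brief summary of matter coupling and anomaly conditions}

We follow \cite{BKMU,NNH} and I, and put $n=N+1\geq4$. The Goldstone fields
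form an antisymmetric $n\times n$ matrix $\Q$, which is $f\Q_f$ in the notation
of I. An $SO(2n)$ transformation is a unitary matrix $\G$ of determinant one,
acting as
\begin{equation}
\G=\begin{bmatrix}A&B\\ \bar B&\bar A\end{bmatrix},\qquad
\Q\to(A\Q+B)(\bar B\Q+\bar A)^{-1},\qquad
\widehat H\equiv\bigl[(\bar B\Q+\bar A)^{\T}\bigr]^{-1}.
\label{action}
\end{equation}
Our two blocks are ordered oppositely to those of I. The matrix
$\X=(1+\Q\Q^\dagger)^{-1}$ obeys
$\X^{-1}\to\widehat H\X^{-1}\widehat H^\dagger$.

Let $G=Spin(2n)$ and let $H\subset G$ be the double cover of $U(n)$. We write
$\V$ for the defining rep of $U(n)$ and $\LL=\det^{1/2}$ for the character that
gives the minimal line bundle. By \emph{tensor matter} we mean a field $\phi$ in
any finite-dimensional unitary rep $\rho$ of $H$, extended holomorphically and
transforming as $\phi\to\rho(\widehat H)\phi$. The tensors of I are the special
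cases
\begin{equation}
\mathcal T_{(p;q)}\in\wedge^p\V\otimes\LL^q,\qquad
\mathcal T_{(\bar p;q)}\in\wedge^p\V^*\otimes\LL^{q+2}.
\end{equation}
From now on the sign $\otimes$ is omitted. The target space is the total space
of the vector bundle over $G/H$ defined by $\rho$.

The dressed field $\hat\phi=\rho(\X^{1/2})\phi$ transforms by an element of $H$.
Hence any smooth real $H$-invariant function $F$ gives a $G$-invariant metric,
with K\"ahler potential
\begin{equation}
\K=\kappa\ln\det\X^{-1}+F(\hat\phi),\qquad \kappa=\frac1{2f^2}>0 .
\label{K}
\end{equation}
The models of I and the $SO(10)/U(5)$ model use the \emph{minimal} choice
$F=|\phi|^2$. We call a model \emph{ghost-free} if its metric is positive
definite on the whole target space.

The fermions of the chiral multiplets belong to the rep
$R=\wedge^2\V\oplus\rho$. The model is \emph{chiral} if $R\not\simeq R^*$.
Summing over the weights $\mu=(\mu_1,\dots,\mu_n)$ with multiplicity, define
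\begin{equation}
\mathcal A_k(R)=\sum_\mu(\mu_1x_1+\dots+\mu_nx_n)^k .
\end{equation}
We call a model \emph{anomaly-free} if $\mathcal A_3(R)$ vanishes identically.
This comprises the $SU(n)^3$, $SU(n)^2U(1)$ and $U(1)^3$ conditions. It is
necessary for gauging $H$, which acts linearly at the origin. It also removes
the local $\sigma$-model and isometry anomalies, whose polynomial is
$\mathcal A_3$ evaluated on the curvature of the composite $H$ connection
\cite{MN,AG}. On curved space-time one needs in addition $\mathcal A_1(R)=0$,
the absence of the mixed gravitational anomaly.

With $p_k=\sum_ix_i^k$, $\V^+=\V$ and $\V^-=\V^*$, direct expansion gives
\begin{equation}
\begin{array}{c|c|c}
\text{rep}&\mathcal A_3&\mathcal A_1\\ \hline
\wedge^2\V&(n-4)p_3+3p_1p_2&(n-1)p_1\\[2pt]
\V^\pm\LL^q&\pm p_3+\frac32q\,p_1p_2+\frac18q^2(nq\pm6)p_1^3
 &(\frac12nq\pm1)p_1\\[2pt]
\LL^q&\frac18q^3p_1^3&\frac12q\,p_1
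\end{array}
\label{table}
\end{equation}
The polynomials $p_3$, $p_1p_2$ and $p_1^3$ are linearly independent.
The matter in Section 6 of I consists of $h=\mathcal T_{(0;4)}$ and
$k=\mathcal T_{(\bar1;-4)}$, for which
\begin{equation}
\mathcal A_3\bigl(\wedge^2\V\oplus\LL^4\oplus\V^*\LL^{-2}\bigr)
=(n-5)(p_3-p_1^3).
\label{old}
\end{equation}
This vanishes for $SO(10)/U(5)$ but not for $SO(12)/U(6)$. In the latter case
the ${\bf15}$ contributes $2$ to the $SU(6)^3$ anomaly and the single
$\overline{\bf6}$ only $-1$.

\section{Killing potential and positivity of the K\"ahler metric}

Let $\rho_*$ be the Lie algebra rep belonging to $\rho$. We define an
$n\times n$ matrix $\Lambda(\phi)$ by
\begin{equation}
\tr(\Lambda T)=\kappa\tr T-\frac{\partial F}{\partial\phi}\,\rho_*(T)\phi
\qquad\text{for all }T=T^\dagger .
\label{Lambda}
\end{equation}
The invariance of $F$ makes the right-hand side real. So $\Lambda$ is Hermitian,
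and it transforms by conjugation under $H$. Its eigenvalues are denoted by
$\lambda_1\geq\dots\geq\lambda_n$.

Every point of the target space has the form $\G\cdot(0,\phi)$, so it is enough
to compute at $\Q=0$. From
$\hat\phi=\phi-\frac12\rho_*(\Q\Q^\dagger)\phi+O(|\Q|^4)$ we get
$\K=F(\phi)+\tr(\Lambda\Q\Q^\dagger)+O(|\Q|^4)$, and therefore
\begin{equation}
ds^2\big|_{\Q=0}
=\frac{\partial^2F}{\partial\phi\,\partial\bar\phi}\,d\phi\,d\bar\phi
+\tr(\Lambda\,d\Q\,d\Q^\dagger).
\label{metric}
\end{equation}
For diagonal $\Lambda$ the last term is
$\sum_{i<j}(\lambda_i+\lambda_j)|d\Q_{ij}|^2$. Thus the metric is positive
exactly when the complex Hessian of $F$ is positive and
\begin{equation}
\lambda_{n-1}+\lambda_n>0 .
\label{pos}
\end{equation}
This is the matrix form of the $CP^1$ condition in \cite{NRHN}. Conditions of
this type are familiar from Weinstein's fat bundles \cite{Weinstein}.

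A ghost-free target space is complete whenever the fibre metric defined by $F$
is complete. Indeed, any curve can be written as $\G(t)\cdot(0,\phi(t))$ with
$\G^{-1}\dot\G$ block off-diagonal. By (\ref{metric}) it is at least as long as
the curve $\phi(t)$ in the fibre. If it leaves every compact set, so does
$\phi(t)$, because $G$ is compact.

Next take an infinitesimal transformation
\begin{equation}
\G=1+i\Theta,\qquad
\Theta=\begin{bmatrix}T&S\\ S^\dagger&-T^{\T}\end{bmatrix},\qquad
T=T^\dagger,\quad S=-S^{\T}.
\label{Theta}
\end{equation}
Then $\delta\widehat H=i(T-\Q S^\dagger)$ and
$\delta\K=\mathcal F+\bar{\mathcal F}$ with
$\mathcal F=\kappa\tr\delta\widehat H$. The Killing potential is given by
$i\mathcal M=\mathcal F-\K_{,\Q}\delta\Q-\K_{,\phi}\delta\phi$.
At $\Q=0$ this is $\mathcal M=\tr(\Lambda T)$. The Killing potential transforms
in the adjoint rep \cite{NNH}, so at the point $\G\cdot(0,\phi)$ we have
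\begin{equation}
\mathcal M=\tfrac12\Tr(\Theta\M),\qquad
\M=\G\begin{bmatrix}\Lambda&0\\0&-\Lambda^{\T}\end{bmatrix}\G^\dagger .
\label{M}
\end{equation}
Here $\Tr$ is the trace of $2n\times2n$ matrices. The upper left block of $\M$,
called $P$, is the $U(n)$ Killing potential. The choice $A=\X^{1/2}$,
$B=\X^{1/2}\Q$ carries $(0,\hat\phi)$ to $(\Q,\phi)$, whence
\begin{equation}
P=\X^{1/2}\bigl[\Lambda(\hat\phi)-\Q\Lambda(\hat\phi)^{\T}\Q^\dagger\bigr]\X^{1/2}.
\label{P}
\end{equation}

We now turn (\ref{pos}) into a condition on $\rho$. Call $F$
\emph{superlogarithmic} if, for each $\phi\neq0$, the ratio $F(z\phi)/\ln|z|$ is
unbounded above as $|z|\to\infty$ in $\mathbb C$. Every polynomial with positive
complex Hessian has this property, since its average over the phase of $z$ is a
strictly increasing polynomial in $|z|^2$.

Suppose that a ghost-free model has a weight $\mu$ of $\rho$ with
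$\mu_i+\mu_j>0$ for some $i\neq j$. This sum is an integer, so it is at least
one. Let $e_\mu$ be a weight vector. Invariance under the maximal torus gives
$F(ze_\mu)=F_\mu(\tau)$ with $\tau=|z|^2$. By (\ref{Lambda}), the coefficient of
$|d\Q_{ij}|^2$ at $\phi=ze_\mu$ is
\begin{equation}
\Lambda_{ii}+\Lambda_{jj}=2\kappa-(\mu_i+\mu_j)\,\tau F_\mu'(\tau).
\end{equation}
Its positivity forces $F_\mu(\tau)\leq F_\mu(1)+2\kappa\ln\tau$ for $\tau\geq1$.
A ghost-free model with superlogarithmic $F$ must therefore satisfy
\begin{equation}
\mu_i+\mu_j\leq0\qquad\text{for all weights $\mu$ of $\rho$ and all }i\neq j .
\label{weights}
\end{equation}

Conversely, assume (\ref{weights}) and take $F=|\phi|^2$. An orthogonal
projector $\Pi$ of rank two is conjugate to $\diag(1,1,0,\dots,0)$, so
$\rho_*(\Pi)\leq0$ and $\tr(\Lambda\Pi)\geq2\kappa$. Hence
$\lambda_{n-1}+\lambda_n\geq2\kappa$, and the minimal model is ghost-free and
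complete.

\section{Classification of ghost-free and anomaly-free $\sigma$-models}

We have to find all $\rho$ that obey (\ref{weights}) and
\begin{equation}
\mathcal A_3(\rho^*)=(n-4)p_3+3p_1p_2 .
\label{cubic}
\end{equation}
Trivial summands affect neither condition and are left out.

Consider an irreducible summand of $\rho^*$ with highest weight
$\nu_1\geq\dots\geq\nu_n$. Its $SU(n)$ Dynkin labels are $m_k=\nu_k-\nu_{k+1}$,
$1\leq k\leq n-1$. By (\ref{weights}) the integer $m_n=\nu_{n-1}+\nu_n$ is
non-negative too. The $U(1)$ charge of the summand is
\begin{equation}
Y=\sum_i\nu_i=\sum_{k=1}^{n-2}k\,m_k+\frac{n-2}2m_{n-1}+\frac n2m_n>0 .
\label{Y}
\end{equation}
Setting all $x_i=1$ in (\ref{cubic}) gives a sum rule with positive terms,
\begin{equation}
\sum_{\text{summands}}(\text{dimension})\cdot Y^3=8\cdot\frac{n(n-1)}2 .
\label{sumrule}
\end{equation}

Suppose first that some summand is neither a singlet, a vector nor a dual vector
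of $SU(n)$. Then either $m_k\geq1$ for some $2\leq k\leq n-2$, or
$m_1+m_{n-1}\geq2$. In both cases (\ref{Y}) gives $Y\geq2$. Weyl's dimension
formula is increasing in each Dynkin label. The dimension is therefore at least
$\binom nk\geq\binom n2$ in the first case, and at least
$\min\{n(n+1)/2,\,n^2-1\}>\binom n2$ in the second. The sum rule excludes the
second case. In the first case it forces $Y=2$ and leaves no room for another
summand. Then $m_2=1$ is the only non-zero label, and
\begin{equation}
\rho=\wedge^2\V^* .
\label{cot}
\end{equation}
This is the cotangent bundle, the known solution by doubling.

In every other solution
\begin{equation}
\rho^*=\bigoplus_{i=1}^{r_+}\V\LL^{a_i}\oplus
\bigoplus_{j=1}^{r_-}\V^*\LL^{b_j}\oplus\bigoplus_l\LL^{q_l},
\end{equation}
and (\ref{weights}) is equivalent to $a_i\geq0$, $b_j\geq1$, $q_l\geq1$.
By (\ref{table}), equation (\ref{cubic}) becomes
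\begin{gather}
r_+-r_-=n-4,\qquad \sum_ia_i+\sum_jb_j=2,\label{dio1}\\
\sum_ia_i^2(na_i+6)+\sum_jb_j^2(nb_j-6)+\sum_lq_l^3=0 .\label{dio2}
\end{gather}
The second equation of (\ref{dio1}) allows five choices for the non-zero $a_i$
and $b_j$. Their contributions to (\ref{dio2}) are
\begin{equation}
\begin{array}{c|c|c|c|c}
a=2&a=1,1&a=1,\ b=1&b=2&b=1,1\\ \hline
8(n+3)&2(n+6)&2n&8(n-3)&2(n-6)
\end{array}
\end{equation}
The first four are positive, which contradicts (\ref{dio2}). In the last one
$r_-=2$, $r_+=n-2$ and $\sum_lq_l^3=2(6-n)$. This needs $n\leq6$, and since
$2(6-n)<8$ all $q_l$ equal one. We obtain
\begin{equation}
\rho=(n-2)\,\V^*\oplus2\,\V\LL^{-1}\oplus2(6-n)\,\LL^{-1},\qquad n=4,5,6 .
\label{spor}
\end{equation}
Both (\ref{cot}) and (\ref{spor}) do satisfy (\ref{weights}) and (\ref{cubic}).
Together with Section 3 this proves our first result.

\medskip
\noindent\emph{For $N\geq3$, a ghost-free and anomaly-free model with
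superlogarithmic $F$ has, up to neutral singlets, the matter (\ref{cot}) or
(\ref{spor}). Each of these spectra is realized with a complete metric by the
minimal K\"ahler potential. In particular there is exactly one such chiral
spectrum for each of $N=3,4,5$, and none for $N\geq6$.}
\medskip

The coset $SO(12)/U(6)$ of I is thus the largest one with a chiral model of this
kind. Its matter consists of four tensors $\mathcal T_{(\bar1;-2)}$ and two
tensors $\mathcal T_{(1;-1)}$, so that
\begin{equation}
R={\bf15}_2\oplus4\cdot\overline{\bf6}_{-1}\oplus2\cdot{\bf6}_{-2}.
\end{equation}
As a check, its $SU(6)^3$, $SU(6)^2U(1)$ and $U(1)^3$ anomalies are $2-4+2$,
$8-4-4$ and $120-24-96$. The $SO(10)/U(5)$ spinor model is absent from the list,
so no polynomial $F$ can free it of ghosts.

For all three spectra (\ref{spor}), the table (\ref{table}) gives
$\mathcal A_1(R)=-3p_1$. If the mixed gravitational anomaly must vanish as well,
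the cotangent model is the only one left, for every $N\geq3$.

\section{Chiral anomaly-free $\frac{SO(2N+2)}{U(N+1)}$ $\sigma$-model for
arbitrary $N$}

To evade the classification, $F$ has to grow at most logarithmically in some
direction. It suffices that it does so for a set of singlets. For any $n\geq4$
take
\begin{equation}
\rho=(n-2)\,\V^*\oplus2\,\V\LL^{-1}\oplus\LL^{-2}\oplus(2n-4)\,\LL .
\label{family}
\end{equation}
Under $SU(n)$ alone, $R$ is the familiar antisymmetric tensor with a net number
$n-4$ of dual vectors \cite{Georgi}. What matters here is the choice of line
bundles. From (\ref{table}),
\begin{equation}
\begin{aligned}
\mathcal A_3(R)&=\bigl[(n-4)-(n-2)+2\bigr]p_3+(3-3)p_1p_2
+\tfrac14\bigl[(6-n)-4+(n-2)\bigr]p_1^3=0,\\
\mathcal A_1(R)&=\bigl[(n-1)-(n-2)+(2-n)-1+(n-2)\bigr]p_1=0 .
\end{aligned}
\label{cancel}
\end{equation}
No irreducible summand of $R$ is dual to itself or to another one, so the model
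is chiral.

We denote the fields in (\ref{family}), in order, by rows $u_a$, columns $v_b$,
a singlet $s_0$ and a vector of singlets $s\in\mathbb C^{2n-4}$. In the spirit
of the momentum construction of Calabi and Hwang-Singer \cite{Calabi,HS}, we
choose
\begin{equation}
\begin{gathered}
F=\sum_{a=1}^{n-2}|u_a|^2+\sum_{b=1}^2|v_b|^2+|s_0|^2
+\int_0^{|s|^2}\sigma(\tau)\frac{d\tau}\tau,\\
\sigma(\tau)=\kappa\left[1-\frac1{\ln(e+\tau/\kappa)}\right].
\end{gathered}
\label{Ffamily}
\end{equation}
This function is smooth because $\sigma(0)=0$. The eigenvalues of its complex
Hessian in $s$ are $\sigma(\tau)/\tau$ transverse to $s$ and $\sigma'(\tau)$
along $s$, where $\tau=|s|^2$. Both are positive. Any path to $|s|=\infty$ has
infinite length, since
\begin{equation}
\int^\infty\sqrt{\sigma'(r^2)}\,dr
=\int^\infty\frac{dr}{\sqrt{e+r^2/\kappa}\;\ln(e+r^2/\kappa)}=\infty .
\end{equation}
So the fibre metric is positive and complete. Equation (\ref{Lambda}) gives
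\begin{equation}
\Lambda=\kappa-\tfrac12\sigma(|s|^2)+|s_0|^2+\sum_au_a^\dagger u_a
+\sum_b\bigl(\tfrac12|v_b|^2-v_bv_b^\dagger\bigr),
\label{Lfamily}
\end{equation}
where scalars multiply the unit matrix. For a projector $\Pi$ of rank two, each
$v_b$ contributes $|v_b|^2-|\Pi v_b|^2\geq0$ to $\tr(\Lambda\Pi)$. Therefore
$\lambda_{n-1}+\lambda_n\geq2\kappa-\sigma>\kappa$. By Section 3 the model is
ghost-free and complete.

It remains to exclude global anomalies. We use the bordism description
\cite{FH,GM,SW}. For fermions on spin four-manifolds with backgrounds classified
by a space $Z$, the anomaly is trivial if its polynomial vanishes and
$\Omega_5^{\rm Spin}(Z)=0$. In our model, with or without gauging of a subgroup
of $G$, the fermion bundle is associated through $R$ to a principal $H$-bundle.
The anomaly is thus pulled back from the classifying space $BH$. In view of
(\ref{cancel}) it is enough to show $\Omega_5^{\rm Spin}(BH)=0$.

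The kernel of $\LL$ is $SU(n)$, so there is a fibration
$BSU(n)\to BH\to BU(1)$. Fibre and base have cohomology in even degrees only,
and
\begin{equation}
H^*(BH;\mathbb Z)=\mathbb Z[l,c_2,\dots,c_n],\qquad
l=c_1(\LL),\quad c_i=c_i(\V),\quad c_1=2l .
\end{equation}
The only non-zero entry of total degree five in the Atiyah-Hirzebruch spectral
sequence is $E^2_{4,1}=H_4(BH;\mathbb Z_2)$. The outgoing differential $d_2$ is
the dual of $Sq^2$. The incoming one is reduction mod 2, here surjective,
followed by the dual of $Sq^2$ \cite{Teichner}. Hence $E^3_{4,1}$ is dual to
$\ker Sq^2/\operatorname{im}Sq^2$ in $H^4(BH;\mathbb Z_2)$, a space with basis
$l^2,c_2$. We have
\begin{equation}
Sq^2l=l^2,\qquad Sq^2l^2=0,\qquad Sq^2c_2=c_1c_2+c_3=c_3\neq0\pmod 2 .
\end{equation}
The quotient vanishes, and so does the bordism group. This proves our second
result.

\medskip
\noindent\emph{For every $N\geq3$ the model (\ref{family}), (\ref{Ffamily}) is
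chiral, has a complete positive $G$-invariant metric, and is free of local and
global $\sigma$-model, gauge and mixed gravitational anomalies.}

\section{Exact minimization of the reduced scalar potential}

We now gauge $H$ and abbreviate $\alpha=g_{U(1)}^2>0$, $\beta=g_{SU(n)}^2>0$.
With FI parameter $\xi$, the reduced scalar potential of I reads
\begin{equation}
V_D=\frac{n\alpha}2(\bar p-\eta)^2+\frac\beta2\tr(P-\bar p)^2,\qquad
\bar p=\frac{\tr P}n,\quad\eta=-\frac\xi n .
\label{VD}
\end{equation}
In this section $\rho$ and $F$ are arbitrary. Varying the Goldstone fields means
moving along the $G$-orbit of a point $(0,\phi)$. We assume (\ref{pos}) on this
orbit and choose $\phi$ so that $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$.

We first minimize $\tr(P-y)^2$ for a real number $y$. Put $x_+=\max(x,0)$ and,
for $1\leq a\leq\lfloor n/2\rfloor$,
\begin{equation}
\ell_a=\tfrac12(\lambda_{2a-1}+\lambda_{2a})>0,\qquad
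\delta_a=\tfrac12(\lambda_{2a-1}-\lambda_{2a}).
\end{equation}
The minimum over the orbit is
\begin{equation}
\min_{\G}\tr(P-y)^2=D(\lambda,y)\equiv
2\sum_a\Bigl[\delta_a^2+(|y|-\ell_a)_+^2\Bigr]
+\begin{cases}0,&n\text{ even},\\(\lambda_n-y)^2,&n\text{ odd}.\end{cases}
\label{D}
\end{equation}

To see that this value is reached, let
$\epsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.
Take the Bogoliubov rotation $\G(\theta)$ with $A=\cos\theta_a$ and
$B=\sin\theta_a\,\epsilon$ on the $a$-th pair of indices, where
$0\leq\theta_a\leq\pi/2$. For odd $n$ it acts trivially on the last index.
By (\ref{action}) and (\ref{M}),
\begin{equation}
\Q=\bigoplus_a\tan\theta_a\,\epsilon,\qquad
P=\bigoplus_a\diag(\ell_a\cos2\theta_a+\delta_a,\ \ell_a\cos2\theta_a-\delta_a),
\label{QP}
\end{equation}
with extra diagonal entries $0$ and $\lambda_n$, respectively, for odd $n$.
The value $\theta_a=\pi/2$ is a regular point of the coset outside the chart.
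We obtain $\tr(P-y)^2=D(\lambda,y)$ by choosing
\begin{equation}
\ell_a\cos2\theta_a=\max\{-\ell_a,\min(y,\ell_a)\}.
\label{angles}
\end{equation}

For the lower bound, give the matrices of the form $\Theta$ in (\ref{Theta}) the
invariant norm $\|\Theta\|^2=\frac12\Tr\Theta^2$. Each of them is $G$-conjugate
to a unique $\diag(\lambda',-\lambda')$ with $\lambda'$ in the Weyl chamber
$\lambda'_1\geq\dots\geq\lambda'_{n-1}\geq|\lambda'_n|$. Condition (\ref{pos})
ensures that the chamber element of $\M$ is $\lambda$ itself. Kostant's theorem
states that an adjoint orbit projects orthogonally onto the convex hull of its
Weyl orbit in the Cartan subalgebra \cite{Kostant}. It implies
$\frac12\Tr(\M\M')\leq\lambda\cdot\lambda'$, that is,
\begin{equation}
\|\M-\M'\|^2\geq|\lambda-\lambda'|^2 .
\label{HW}
\end{equation}

Let $\M'$ be $\M$ with its diagonal blocks replaced by $y$ and $-y$. Then the
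left-hand side of (\ref{HW}) is $\tr(P-y)^2$. A $U(n)$ transformation brings the
antisymmetric off-diagonal block of $\M'$ to the normal form
$-\bigoplus_aS_a\epsilon$ with $S_1\geq S_2\geq\dots\geq0$, with an extra zero
for odd $n$ \cite{normal}. Put $r_a=(y^2+S_a^2)^{1/2}$. On the $a$-th pair,
$\G(\theta)$ maps $\diag(r_a,r_a,-r_a,-r_a)$ to the matrix with blocks
$T=r_a\cos2\theta_a$ and $S=-r_a\sin2\theta_a\,\epsilon$. Hence
$\lambda'=(r_1,r_1,r_2,r_2,\dots)$, with last entry $y$ for odd $n$.
Since $r_a\geq|y|$,
\begin{equation}
(\lambda_{2a-1}-r_a)^2+(\lambda_{2a}-r_a)^2
=2\delta_a^2+2(r_a-\ell_a)^2\geq2\delta_a^2+2(|y|-\ell_a)_+^2 .
\end{equation}
Inserting this in (\ref{HW}) completes the proof of (\ref{D}).

The potential vanishes only for $P=\eta$. So the orbit contains a SUSY vacuum
if and only if
\begin{equation}
\lambda_{2a-1}=\lambda_{2a}\geq|\eta|\ \text{ for all }a,\qquad
\text{and }\ \lambda_n=\eta\ \text{ if $n$ is odd}.
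\label{susy}
\end{equation}
This is the classical counterpart of Schlichtkrull's condition for a rep of $G$
to contain a character of $H$ \cite{Schlichtkrull}.

For $\alpha=\beta$ we have $V_D=\frac\beta2\tr(P-\eta)^2$, and (\ref{D}) gives
the minimum at once. General couplings are handled by the following criterion.
Let $\mathcal P$ be a set of Hermitian matrices for which
$W(y)=\inf_{P\in\mathcal P}\tr(P-y)^2$ is convex.
\emph{If $P_*\in\mathcal P$ attains $W(y_*)$ and}
\begin{equation}
\beta(y_*-\bar p_*)=\alpha(\eta-\bar p_*),
\label{self}
\end{equation}
\emph{then $P_*$ minimizes $V_D$ on $\mathcal P$.}

For $\alpha=\beta$ this is clear. Otherwise put
$y_P=\bar p+\frac\alpha\beta(\eta-\bar p)$, so that (\ref{self}) means
$y_*=y_{P_*}$. Completing the square gives
\begin{equation}
\Phi(P,y)\equiv\frac\beta2\tr(P-y)^2+\frac{n\alpha\beta}{2(\beta-\alpha)}(y-\eta)^2
=V_D(P)+\frac{n\beta^2}{2(\beta-\alpha)}(y-y_P)^2 .
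\label{Phi}
\end{equation}
If $\alpha>\beta$, then $V_D(P)\geq\Phi(P,y_*)\geq\Phi(P_*,y_*)=V_D(P_*)$.
If $\alpha<\beta$, the function $\Psi(y)=\inf_P\Phi(P,y)$ is convex. It lies
below $\Phi(P_*,y)$ and touches it at $y_*$, where the latter is stationary.
So $y_*$ minimizes $\Psi$, and
$V_D(P)=\Phi(P,y_P)\geq\Psi(y_P)\geq\Psi(y_*)=V_D(P_*)$. The criterion follows.

On a single orbit $W(y)=D(\lambda,y)$ is convex. The normalized trace
$\bar p(y)$ of the matrix (\ref{QP}), (\ref{angles}) is continuous and piecewise
linear, with slopes between $0$ and $1$. Condition (\ref{self}) becomes
\begin{equation}
\beta y+(\alpha-\beta)\,\bar p(y)=\alpha\eta .
\label{yeq}
\end{equation}
The slopes of the left-hand side lie between $\alpha$ and $\beta$, so there is
exactly one root. This proves our third result.

\medskip
\noindent\emph{For any tensor matter, any $F$, any couplings and any $\xi$, the
absolute minimum of $V_D$ on a $G$-orbit with positive metric is attained at
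(\ref{QP}), (\ref{angles}), where $y$ is the unique root of the piecewise linear
equation (\ref{yeq}).}
\medskip

When the matter fields are varied too, we shall find convex functions $W$ that
equal $w(y-y_0)^2$, with $0<w<n$, on an open half-line ending at $y_0$, and are
attained there. If $P_*$ attains $W(y_*)$ on this half-line, then
$\tr(P_*-y)^2$ touches $W(y)$ from above at $y_*$. Comparing derivatives gives
$y_*-\bar p_*=w(y_*-y_0)/n$. For $\eta$ on the half-line, (\ref{self}) is then
solved by a point $y_*$ of the same half-line. Using
$\tr(P_*-\bar p_*)^2=W(y_*)-n(y_*-\bar p_*)^2$ in (\ref{VD}), we find
\begin{equation}
y_*-y_0=-\frac{\alpha(\xi+ny_0)}{(n-w)\alpha+w\beta},\qquad
V_D^{\min}=\frac{w\,\alpha\beta\,(\xi+ny_0)^2}{2n\,[(n-w)\alpha+w\beta]} .
\label{master}
\end{equation}

\section{Solutions for the gauged $\sigma$-models}

We begin with the chiral models (\ref{spor}), with minimal $F$, and
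(\ref{family}). Set all singlets to zero. In each model $\Lambda$ is then given
by (\ref{Lfamily}) with $s_0=s=0$. Let $e_i$ be the standard basis of
$\mathbb C^n$; fields not mentioned below vanish. If $n$ is even, or if $n$ is
odd and $\eta\geq\kappa$, take
\begin{equation}
u_b^{\T}=v_b=\sqrt t\,e_b\quad(b=1,2),\qquad t=(|\eta|-\kappa)_+,\qquad
\Lambda=\kappa+t .
\end{equation}
If $n$ is odd and $\eta<\kappa$, take
\begin{equation}
v_1=\sqrt{2(\kappa-\eta)}\,e_n,\qquad
\Lambda=\diag(2\kappa-\eta,\dots,2\kappa-\eta,\eta).
\end{equation}
Both choices satisfy (\ref{susy}). The vacuum is obtained by applying
$\G(\theta)$ with $\cos2\theta_a=\eta/\ell_a$.
\emph{All these chiral models have a SUSY vacuum with positive kinetic terms for
every real $\xi$.}

In the cotangent model (\ref{cot}), $\phi$ is an antisymmetric matrix, and
$F=\tr\phi^\dagger\phi$ gives $\Lambda=\kappa+2\phi^\dagger\phi$.
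The eigenvalues form equal pairs, which take any values $\geq\kappa$.
For even $n$ there is thus a SUSY vacuum for every $\xi$. For odd $n$ the
unpaired eigenvalue is $\lambda_n=\kappa$, so $W(y)=(y-\kappa)^2$ and
\begin{equation}
V_D^{\min}=\frac{\alpha\beta\,(\xi+n\kappa)^2}{2n\,[(n-1)\alpha+\beta]} .
\end{equation}
The vacuum energy of every minimal model in the classification is now known.

Finally we solve the minimization problem posed in Section 6 of I. As a
classical problem it is meaningful in spite of (\ref{old}), and for $n=5$ it is
that of the anomaly-free spinor model. With $k$ written as a row, the minimal
potential gives
\begin{equation}
\Lambda=E+\hat k^\dagger\hat k,\qquad E=\kappa-2|\hat h|^2+t,\qquad t=|\hat k|^2 .
\end{equation}
Here $E$ is the quantity of the same name in I. Equation (\ref{P}) becomes
\begin{equation}
P=E(2\X-1)+(\det\X)^{-1}\bigl(k^\dagger k-\Q k^{\T}\bar k\Q^\dagger\bigr).
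\end{equation}
Its transpose is the matrix $-i\mathcal M_{f\sigma\delta\mathcal A}$ of I, where
the column $k^\dagger$ is called $k$. In I that vector is normalized to one.
We leave its norm free, since it is a dynamical field.

The eigenvalues are $\lambda=(E+t,E,\dots,E)$. The region of positive metric,
over which we minimize, is $t\geq0$, $0<E\leq\kappa+t$. For even $n$,
\begin{equation}
D=\tfrac12t^2+2\bigl(|y|-E-\tfrac12t\bigr)_+^2+(n-2)(|y|-E)_+^2 .
\label{Dhk}
\end{equation}
For odd $n$, one of the $n-2$ last squares is replaced by $(y-E)^2$.

Let $n$ be even. If $|y|\leq\kappa$, then $D=0$ at $t=0$, $E=\kappa$.
If $d=|y|-\kappa>0$, we drop the middle term of (\ref{Dhk}) and use
$E\leq\kappa+t$ to get
\begin{equation}
D\geq\tfrac12t^2+(n-2)(d-t)_+^2\geq w\,d^2,\qquad w=\frac{n-2}{2n-3}.
\label{bound}
\end{equation}
Equality holds at $E=\kappa+t$, $t=2wd$, where the dropped term vanishes because
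$3w\geq1$. Hence $W(y)=w(|y|-\kappa)_+^2$, which is convex, and (\ref{master})
applies with $y_0=\pm\kappa$. For the $SO(12)/U(6)$ potential of I we have
$w=4/9$, and the exact minimum is
\begin{equation}
V_D^{\min}=\frac{g_{U(1)}^2\,g_{SU(6)}^2}{6\,\bigl(25g_{U(1)}^2+2g_{SU(6)}^2\bigr)}
\left(|\xi|-\frac3{f^2}\right)_+^2 .
\label{SO12}
\end{equation}
For $|\xi|\leq6\kappa$ it is attained at $h=k=0$, $\cos2\theta_a=-\xi/6\kappa$.
For $\xi<-6\kappa$ we have $y_*=\kappa+9t/8$ and $\ell_1=\kappa+3t/2$, and it is
attained at $h=0$, $\hat k=\sqrt t\,e_1^{\T}$ with
\begin{equation}
t=\frac{4\alpha(|\xi|-6\kappa)}{25\alpha+2\beta},\qquad
\tan^2\theta_1=\frac{3t}{16\kappa+21t},\qquad\theta_2=\theta_3=0 .
\end{equation}
For $\xi>6\kappa$ one replaces each $\theta_a$ by $\pi/2-\theta_a$.

Now let $n=5$. For $y>\kappa$ the argument (\ref{bound}) is unchanged and gives
$W=\frac37(y-\kappa)^2$. For $0<y\leq\kappa$ we have $D=0$ at $t=0$, $E=y$.
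For $y<0$ we use $\frac12t^2+2(x-\frac12t)_+^2\geq x_+^2$ to obtain
\begin{equation}
D\geq3(|y|-E)_+^2+(|y|+E)^2\geq3y^2 ,
\end{equation}
with equality at the allowed point $t=E=|y|/2$. Again $W$ is convex, and
(\ref{master}) yields
\begin{equation}
V_D^{\min}=
\begin{cases}
\dfrac{3\alpha\beta\,(\xi+5\kappa)^2}{10\,(32\alpha+3\beta)},&\xi<-5\kappa,\\[10pt]
0,&-5\kappa\leq\xi<0,\\[4pt]
\dfrac{3\alpha\beta\,\xi^2}{10\,(2\alpha+3\beta)},&\xi>0 .
\end{cases}
\label{SO10}
\end{equation}
The middle line is the known SUSY interval of the $SO(10)/U(5)$ model
\cite{NNH,Nyawelo}. The other two lines are SUSY-breaking minima, at which the
metric is positive. Only for $\xi=0$ is the infimum not attained in the region
$E>0$.

\section{Discussions and concluding remarks}

The metric along the coset and the Killing potential are both governed by the
matrix $\Lambda$. For superlogarithmic $F$, positivity of the metric gives all
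charged matter the same sign of $U(1)$ charge, and anomaly cancellation becomes
a finite problem. Positivity also places the eigenvalues of $\Lambda$ in the
Weyl chamber of $SO(2N+2)$, which is what the minimization in Section 6 uses.

The same matrix shows that the singular vacuum found in \cite{NNH} for the fully
gauged model cannot be avoided by changing $\rho$ or $F$. If all of $G$ is
gauged, the potential is proportional to $\|\M\|^2=\sum_i\lambda_i^2$. A zero of
it has $\Lambda=0$, and by (\ref{metric}) the Goldstone kinetic terms vanish
there.

Our treatment of the vacua is classical, with rigid SUSY and no superpotential.
The classification concerns tensor matter as defined in Section 2, so non-split
extensions of such bundles are not covered. It also requires a positive metric
on the whole target space. Models outside the list may still serve as effective
theories near a regular vacuum. For logarithmically growing $F$ we have given
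one chiral model for each $N$, and we do not claim that it is unique or the
smallest.

\end{document}
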